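\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\e}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conj*}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title{Flag-transitive generalized quadrangles without primitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kantor conjectured that, up to duality, the finite thick flag-transitive generalized quadrangles are the classical ones and two examples of orders $(3,5)$ and $(15,17)$. Burness, Feng and Lu recently proved this for groups that are primitive on both points and lines. Such groups are almost simple.

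We study almost simple groups with neither primitivity hypothesis. We prove that there is a constant $C$ such that the socle of an almost simple flag-transitive group of a non-classical quadrangle either has order at most $C$, or is of Lie type with rank and characteristic at most $C$. Thus Kantor's conjecture holds for the groups of Lie type in all but finitely many characteristics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite \emph{generalized quadrangle} is a finite point-line geometry whose incidence graph has diameter $4$ and girth $8$. It has \emph{order} $(s,t)$ if its lines have $s+1$ points and its points lie on $t+1$ lines, and it is \emph{thick} if $s,t\ge2$. The \emph{classical} examples are the buildings of ${\rm PSp}_4(q)$, ${\rm U}_4(q)$ and ${\rm U}_5(q)$, and their duals. Their automorphism groups are transitive on \emph{flags}, that is, on incident point-line pairs. Up to duality, only two other flag-transitive examples are known.

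\begin{conj*}[Kantor \cite{Kantor}]
Up to duality, a finite thick flag-transitive generalized quadrangle is classical, or has order $(3,5)$, or is the Lunelli--Sce quadrangle of order $(15,17)$.
\end{conj*}

The main advances so far assume additional symmetry. Buekenhout and Van Maldeghem \cite{BVM} treated distance-transitive groups, and Bamberg, Li and Swartz \cite{BLS1,BLS2} treated antiflag-transitive and locally $2$-transitive groups. Bamberg, Giudici, Morris, Royle and Spiga \cite{BGMRS} showed that a group primitive on both points and lines is almost simple. Building on this, and on work in small rank such as \cite{Aru,OuLu}, Burness, Feng and Lu \cite{BFL} proved the conjecture for all such groups.

Primitivity is central to \cite{BFL}, because it makes the stabilizers maximal subgroups. Their orders are then known functions of the field size $q$. Without it, a stabilizer might be an arbitrary subgroup of a torus or of a unipotent group. Our main result makes no assumption on the stabilizers.

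\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $\cQ$ be a finite thick generalized quadrangle with a flag-transitive automorphism group $G$, which is almost simple with socle $T$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\cQ$ is classical;
\item[(ii)] $|T|\le C$;
\item[(iii)] $T$ is of Lie type, and both its rank and its characteristic are at most $C$.
\end{itemize}
\end{theorem}

\begin{corollary}
For every sufficiently large prime $p$, a finite thick generalized quadrangle with a flag-transitive almost simple group of Lie type in characteristic $p$ is classical.
\end{corollary}

\begin{remk}
Theorem \ref{t:main} falls short of the full conjecture. It does not cover groups that are not almost simple, and it leaves finitely many families $T(p^f)$ with $p$ fixed. We do not compute $C$, so the main theorem of \cite{BFL} is not a consequence. The proof uses the classification of finite simple groups. It uses no computer calculations and does not rely on that theorem.
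\end{remk}

\begin{remk}
Lemma \ref{l:benson} refines Benson's congruence \cite[1.9.1]{PT}. Related character-theoretic arguments for strongly regular graphs appear in \cite{DKW,Ishida}, and in work of Ott and of Nelson and Swartz on regular groups \cite{NS}. Lemma \ref{l:cyclic} is in the spirit of Ma's results on partial difference sets in cyclic groups \cite{Ma}. Our use of fixed point ratios follows \cite{BPP,BFL}, and Lemma \ref{l:last} uses a $p$-adic form of Runge's method.
\end{remk}

We now outline the proof. Section \ref{s:rank} removes the alternating groups and the classical groups of large rank, using the spectrum of the incidence graph. We may then fix the Lie type of $T$ and let $p$ tend to infinity. In Section \ref{s:setup}, the theorem of Larsen and Pink \cite{LP} takes the place of the lists of maximal subgroups. There we also show that the parameters are severely restricted once $s$ and $t$ are polynomials in a root of $q$.

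The rest of the argument depends on a Sylow $p$-subgroup $R$ of a flag stabilizer in $T$. In Section \ref{s:coprime} we show that $\cQ$ is classical if $R$ is a Sylow subgroup of $T$, and that otherwise $R=1$ or $p$ divides $s+t$. The latter case is the hardest, since it imitates the two sporadic examples. In Section \ref{s:hard} we analyse the subquadrangle fixed by $R$ and deduce that $R$ is small. Section \ref{s:small} eliminates small $R$, and Section \ref{s:proof} completes the proof.

\section{Preliminaries}

\subsection{Generalized quadrangles}

For a quadrangle $\cQ$ of order $(s,t)$ we put
\[
X=s+1,\quad Y=t+1,\quad Z=XY,\quad W=st+1 .
\]
Thus $Z-W=s+t$ and $W=tX-(t-1)$. We use the following standard facts.

\begin{itemize}
\item[(Q1)] There are $XW$ points, $YW$ lines and $ZW$ flags, and $s+t$ divides $stZ$. If $\cQ$ is thick, then $s\le t^2$ and $t\le s^2$ \cite[1.2]{PT}.
\item[(Q2)] For a subquadrangle of order $(s',t')$, either $s'=s$ or $s\ge s't'$. Dually, either $t'=t$ or $t\ge s't'$ \cite[2.2.1]{PT}.
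\item[(Q3)] If a group $H$ fixes a flag, then its fixed structure $\Fix(H)$ is a grid, a dual grid, a thick subquadrangle, or a \emph{cone}, meaning that its incidence graph is a tree \cite[2.4.1]{PT}. If a point $x$ lies on two lines of a cone, then $x$ or a line through $x$ is fixed by all automorphisms of the cone.
\item[(Q4)] A nontrivial automorphism of a thick quadrangle fixes a proportion at most $2/\min(s,t)$ of the points, and likewise of the lines \cite[Lemma 2.2]{BPP}.
\end{itemize}

Whenever $G$ is flag-transitive, we fix a flag $(x,\ell)$ and write $P=G_x$, $L=G_\ell$ and $B=P\cap L$. Note that $G=\langle P,L\rangle$. The \emph{pencil} of a point is the set of lines through it. A \emph{star} is a point together with some of its pencil, or the dual of this.

\begin{lem}\label{l:basic}
Let $G$ be flag-transitive on a thick quadrangle $\cQ$.
\begin{itemize}
\item[(i)] Let $T\trianglelefteq G$, let $R$ be a Sylow subgroup of $B\cap T$, and let $D\le R$ be the only $G$-conjugate of $D$ in $R$. Then $N_G(D)$ is flag-transitive on $\Fix(D)$. Hence $\Fix(D)$ is a flag, a star, or a subquadrangle with an order.
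\item[(ii)] No element of $P\setminus B$ commutes with an element of $L\setminus B$.
\item[(iii)] If $D\ne1$ fixes pointwise a thick subquadrangle $\cQ'$ of order $(s',t)$, then $\Fix(g)=\cQ'$ for all $1\ne g\in D$, and $|D|\le 1+t/s'$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is the Frattini argument. In (ii), commuting elements $g\in P\setminus B$ and $h\in L\setminus B$ would give two lines $\ell,\ell^g$ through both $x$ and $x^h$.

In (iii), a larger fixed structure of order $(s'',t)$ would give $s\ge s''t\ge s't^2>t^2$. A line outside $\cQ'$ contains no point of $\cQ'$, and on average it meets $s't+1$ lines of $\cQ'$. Choose one meeting $j\ge s't+1$ of them. Its $|D|$ images are pairwise disjoint and meet the same $j$ pairwise disjoint lines. So $(|D|-1)(j-1)\le t^2$ by the dual of \cite[1.4.1]{PT}.
\end{proof}

\subsection{Characters}

Here we allow $s,t\ge1$ and unfaithful actions. The point-line incidence matrix $\Delta$ satisfies
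\begin{equation}\label{e:cubic}
\Delta\Delta^{\top}\Delta=(s+t)\Delta+J,
\end{equation}
where $J$ denotes an all-ones matrix. So $\Delta\Delta^\top$ has eigenvalue $Z$ on the constants, and its other eigenvalues are $s+t$ and $0$. Let $\Lambda(g)$ be the number of flags $(y,m)$ with $y^g\in m$. Then
\[
\Lambda(g)=\mathrm{tr}(g\Delta\Delta^\top)=Z+(s+t)\chi(g),
\]
where $\chi$ is the rational character of the $(s+t)$-eigenspace. In particular, $\Lambda(g)>0$ for all $g$ if $\gcd(s,t)>1$. If $\gcd(s,t)=1$, then $s+t$ divides $Z$ and $W$ by (Q1).

\begin{lem}\label{l:benson}
Let $r$ be a prime not dividing $s+t$, and let $g$ be an automorphism whose $r$-part fixes no flag. Then $\Lambda(g)=Z$ if $r\mid Z$, and $\Lambda(g)=W$ if $r\mid W$. If $g$ lies in a flag-transitive group $G$, then $|C_G(g)|$ divides $\Lambda(g)|B|$.
\end{lem}

\begin{proof}
The prime $r$ divides exactly one of $Z$ and $W$. Let $\Pi$ be the matrix on flags whose entry at $((y,m),(y',m'))$ is $1$ if $y'\in m$, and $0$ otherwise. Then $\Pi^2=(s+t)\Pi+J$ by \eqref{e:cubic}, and $\mathrm{tr}(g\Pi)=\Lambda(g)$.

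If $r\mid Z$, then $E=(\Pi-J/W)/(s+t)$ is an idempotent over $\Z_r$. Its image is a summand of a permutation lattice for $\langle g\rangle$ in which no stabilizer contains the $r$-part of $g$. Green's theorem on zeros of characters \cite[(19.27)]{CR} gives $\mathrm{tr}(gE)=0$, that is, $\Lambda(g)=Z$. If $r\mid W$, use $(\Pi-J/Z)/(s+t)$ instead. The last claim follows from the count $\Lambda(g)|g^G|=ZW|g^G\cap PL|$.
\end{proof}

\begin{lem}\label{l:cyclic}
Let $G$ be flag-transitive, and let $r$ be an odd prime divisor of $ZW$ for which $G$ has cyclic Sylow $r$-subgroups. Then $r$ does not divide $d=s+t$.
\end{lem}

\begin{proof}
Suppose $r\mid d$. Then $ZW\equiv(1-s^2)^2 \pmod r$, so by duality we may assume $X\equiv W\equiv0$ and $Y\equiv2 \pmod r$. These congruences persist in the subquadrangle fixed by a Sylow $r$-subgroup of $B$. By the Frattini argument we may therefore assume $r\nmid|P|$.

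A Sylow $r$-subgroup $\langle g\rangle$ now has order $r^k=X_rW_r$ and is semiregular on points, with $m$ orbits, where $r\nmid m$. Put $r^j=d_r$. By (Q1), $r^j$ divides $X$ and $W$, so $k\ge 2j$. View $\Delta\Delta^\top$ as an $m\times m$ matrix over $\Z[\langle g\rangle]$ and lift it to a matrix $A(z)$ over $\Z[z]$. Then
\[
A^2-dA\equiv Y(1+z+\dots+z^{r^k-1})J \pmod{z^{r^k}-1}.
\]
Let $\zeta$ be a primitive $r$th root of unity, put $\pi=\zeta-1$, and substitute $z=1+\pi y$. In $\Z_r[\zeta][y]$ the sum above is congruent to $r^k(1-y^{r-1})$ modulo $r^k\pi$, and $z^{r^k}-1$ is divisible by $r^k\pi$. So for $E=A/d$ the matrix $E^2-E$ is integral, and
\[
E^2-E\equiv c(1-y^{r-1})J \pmod \pi,\qquad c=Yr^k/d^2 .
\]
The eigenvalues of $E$ are thus integral for every integral value of $y$. Hence its characteristic polynomial has coefficients in $\Z_r[\zeta][y]$, and we reduce it modulo $\pi$. For each $y\in\overline{\F}_r$, all roots but one lie in $\{0,1\}$, and the last root $\xi$ satisfies $\xi^2-\xi=cm(1-y^{r-1})$.

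Let $\mu_0$ and $\mu_1$ be the multiplicities in $\chi|_{\langle g\rangle}$ of the trivial character and of a character of order $r$. As $\chi$ is rational, $\mu_1$ is well defined and $\chi(g)=\mu_0-\mu_1$. For $0<i<r$, the value $z=\zeta^i$ corresponds to $y\equiv i$, and there $E$ is an idempotent of rank $\mu_1$.

If $k=2j$, then $c$ is a unit. For some $i\in\F_r$, the polynomial $\xi=\mathrm{tr}(E)-i$ satisfies $\xi^2-\xi=cm(1-y^{r-1})$ for infinitely many $y$, and hence identically. So the reduced trace has degree $(r-1)/2$. But it is constant on $\F_r^\times$, a contradiction.

If $k>2j$, then the reduced characteristic polynomial takes finitely many values, so it is independent of $y$. Comparing $y=0$ with $y=1$ gives $\mu_1-\mu_0\in\{0,1\}$, whence $\Lambda(g)\in\{Z,W\}$. But $\langle g\rangle$ is semiregular on the flags counted by $\Lambda(g)$, and $r^k$ divides neither $Z$ nor $W$.
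\end{proof}

\subsection{Normal subgroups}

The eigenvalues above show that every set $\Omega$ of lines satisfies
\begin{equation}\label{e:mix}
\sum_{y}|\{m\in\Omega: y\in m\}|^2\le (s+t)|\Omega|+X|\Omega|^2/W .
\end{equation}
Let $G$ be flag-transitive and $M\trianglelefteq G$. Let $a$ be the number of points of $x^M$ on $\ell$, and let $b$ be the number of lines of $\ell^M$ through $x$. Put $\eta=|MPL|/|G|$. This is the proportion of $M$-orbits on points that meet $\ell$, and also the proportion of $M$-orbits on lines that meet the pencil of $x$. If $b=1$ then $a=|M_\ell:M\cap B|$, and dually.

\begin{lem}\label{l:normal}
\begin{itemize}
\item[(i)] $|\ell^M|=\eta bW$, and $b$ divides $|\ell^M|$.
\item[(ii)] $aY(1-\eta)\le s+t$.
\item[(iii)] If $\eta<1$, $a=1$ and $b\ge2$, then $b$ divides $X-2$, and $|\ell^M|/b^2$ is an integer which is at least $s/2$.
\end{itemize}
\end{lem}

\begin{proof}
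There are $Y/(b\eta)$ orbits on lines, which gives the formula in (i). Part (ii) is the dual of \eqref{e:mix} for the set $x^M$.

Now apply \eqref{e:cubic} to the characteristic vector of $\ell^M$ and evaluate at a point $y$. Let $w$ count the walks of length $3$ from $y^M$ to $\ell^M$ in the quotient graph. Then $ab^2w=|\ell^M|+(s+t)b$ if these orbits are adjacent, and $ab^2w=|\ell^M|$ if they are not. This gives the divisibility claims, since $s+t=Y+X-2$. For adjacent orbits $w\ge X/a+Y/b-1$. So in (iii) we get $|\ell^M|/b^2\ge s-(s-1)/b$.
\end{proof}

\section{Alternating groups and classical groups of large rank}\label{s:rank}

From now on $\cQ$ is thick, and $G$ is flag-transitive and almost simple with socle $T$. Put $\mu=\min(s,t)$. By (Q1) and (Q4), for $H\in\{P,L\}$ and $1\ne g\in H$ we have
\begin{equation}\label{e:fpr}
|G:B|<8\mu^6,\qquad |g^G\cap H|/|g^G|\le 2/\mu .
\end{equation}

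\begin{lem}\label{l:indep}
If $H\le G$ and $2|G:H|^4<\mu$, then $|G:H|$ divides $|P||L|$.
\end{lem}

\begin{proof}
Let $e_P,e_L\in\mathbb{C}G$ be the averaging idempotents. The Hecke operator $e_Pe_Le_P$ on points is $\Delta\Delta^\top/Z$. So on any unitary module without fixed vectors, $\|e_Le_P\|^2\le(s+t)/Z<2/\mu$. Put $m=|G:H|$, and let $\Omega$ and $\Omega'$ be orbits of $P$ and $L$ on $G/H$. Applying the bound to their centred characteristic vectors gives
\[
\bigl|\,|\Omega\cap\Omega'|-|\Omega||\Omega'|/m\,\bigr|\le m\sqrt{2/\mu}<1/m .
\]
Hence $m$ divides $|\Omega||\Omega'|$.
\end{proof}

\begin{prop}\label{p:alt}
If $T=A_n$, then $n$ is bounded.
\end{prop}

\begin{proof}
Let $n$ be large. We first show that $P$ or $L$ contains a $3$-cycle. If $B$ contains none, then Bochert's argument \cite[Theorem 3.3B]{DM}, which uses only this property, gives $|S_n:B|\ge\lceil n/2\rceil!$. So $\mu\ge n^{n/12-o(n)}$, and Lemma \ref{l:indep} applies to the pointwise stabilizer of $k=\lfloor n/50\rfloor$ letters. Thus one of $P,L$ has order divisible by three primes $r<r'<r''$ in $(n-k,n]$. Cycles of these lengths are supported in a single orbit $\Omega$. The action on $\Omega$ is primitive, and $|\Omega|\ge r+3$. By Jordan's theorem, the conjugates of the $r$-cycle generate ${\rm Alt}(\Omega)$.

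Now \eqref{e:fpr} gives $\mu\le 2n^3$ and $|G:B|\le n^{19}$. So $B$ contains a natural $A_{n-20}$ \cite[Theorem 5.2A]{DM}, and hence almost all $3$-cycles. This contradicts \eqref{e:fpr}, as $\mu\to\infty$.
\end{proof}

For the rest of this section, $T$ is classical with natural module $\F_q^n$, and $n$ is large. For $k\le(\log n)^2$, let $\pi_k$ be the set of primes modulo which the order of $q$ lies in $(n-k,n]$.

\begin{lem}\label{l:ppd}
If $H\le T$ and $|H|_{\pi_k}\ge q^{4n}$, then $H$ contains an element $g\neq1$ with $|g^H|/|g^T|\ge|T:H|^{-8k/n}q^{-O(k^2)}$.
\end{lem}

\begin{proof}
We work with preimages in ${\rm GL}_n(q)$. The group $H$ has a composition factor on $\F_q^n$ of dimension $n_1>n-k$. The group $H_1$ induced on it has the same $\pi_k$-part, and $|H|\le q^{O(kn)}|H_1|$.

By the main theorem of \cite{GPPS}, $H_1$ has a quasisimple classical normal subgroup, possibly over a subfield, or it preserves an extension field structure, or it is monomial, of symplectic type or nearly simple. In the last three cases its $\pi_k$-part is less than $q^{4n}$. Indeed, symmetric groups of degree at most $n+2$ contribute at most $(n+2)^{k+2}$, the groups of symplectic type are small, and the other nearly simple groups have order less than $q^{3n+1}$ \cite{Liebeck}.

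The primes of any one order contribute at most $q^n$, so at least two orders occur. The degree $b$ of an extension field divides their difference, so $b\le k$. Applying \cite{GPPS} over the largest such field, we obtain a quasisimple classical subgroup $\Omega\trianglelefteq H_1$ of dimension $n_1/b$ and index $q^{O(k)}$.

Choose a nontrivial semisimple element of $\Omega$ whose fixed space on the natural module of $\Omega$ has codimension at most $4$. The other composition factors afford a group of order at most $q^{k^2}$. So our element lifts to a semisimple $g\in H$ that is trivial on them, and $w={\rm rank}(g-1)\le4k$. The order formulae give
\[
|g^H|\ge|\Omega|^{2w/n}q^{-O(k)},\qquad |g^T|\le|T|^{2w/n}q^{O(k^2)}.
\]
The result follows, since $|\Omega|\ge|H|q^{-O(kn)}$.
\end{proof}

\begin{prop}\label{p:class}
If $T$ is classical, then its dimension is bounded.
\end{prop}

\begin{proof}
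Euler's function satisfies $\varphi(e)\gg e/\log\log e$. So for $k\ge\log n$ we have $|T|_{\pi_k}\ge q^{ckn/\log\log n}$, with $c>0$ absolute.

Take $k=\lceil\log n\rceil$. A natural classical subgroup of dimension $n-k$ or $n-k-1$ has order prime to $\pi_k$ and index at most $q^{3kn}$ in $G$. If $\mu>2q^{12kn}$, then $|T|_{\pi_k}$ divides $|P||L|$ by Lemma \ref{l:indep}. Otherwise $|G:B|\le q^{80kn}$, and we replace $k$ by $\lfloor(\log n)^2\rfloor$. In both cases Lemma \ref{l:ppd} applies to $P\cap T$ or $L\cap T$. Then \eqref{e:fpr} yields $|G:B|^{1/6}\le|G:B|^{8k/n}q^{O(k^2)}$. This is false, because a proper subgroup of $T$ has index at least $q^{n/3}$.
\end{proof}

\section{Groups of Lie type: the set-up}\label{s:setup}

In Sections \ref{s:setup}--\ref{s:small} we consider a sequence of pairs $(\cQ,G)$ in which $T$ has a fixed Lie type over $\F_q$, where $q=p^f$ and $p\to\infty$. We fix a non-principal ultrafilter, and all assertions refer to almost all terms of the sequence. Our general reference for groups of Lie type is \cite{GLS}.

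\subsection{Sizes}

For a sequence $m$ of nonzero numbers put $\delta(m)=\lim\log_q|m|$, and put $\delta(H)=\delta(|H|)$ for finite sets. A positive integer is \emph{small} if $\delta=0$, and \emph{large} otherwise. A \emph{small rational} is zero or $\pm m/m'$ with $m,m'$ small. We write $m\sim m'$ if $m/m'$ is a small rational. We say that $m$ \emph{nearly divides} $m'$ if it divides a small multiple of $m'$. We use this also for rationals with small denominators.

The index $|G:T|$ is small. Let $\rho$ be the untwisted rank of $T$ and $\nu$ the number of positive roots. Then $|T|\sim q^\nu F(q)$, where $F$ is a product of cyclotomic polynomials of total degree $\nu+\rho$. Put
\[
\sigma=\delta(s),\quad\tau=\delta(t),\quad\beta=\delta(B).
\]
Then $2\nu+\rho=\beta+2\sigma+2\tau$, and $\sigma,\tau>0$.

The letter $z$ denotes a power of $p$ with $z^n=q$ for a fixed $n$, and we allow ourselves to increase $n$. A number is \emph{polynomial} if it equals $g(z)$, where $g$ has fixed degree and small rational coefficients. It is \emph{cyclotomic} if, in addition, the nonzero roots of $g$ are roots of unity. As $\delta(g(z))=\delta(z)\deg g$, equalities between such numbers are polynomial identities. We note two consequences.

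\begin{itemize}
\item[(A)] If $g(z)$ nearly divides $h(z)-m$ and $\delta(m)<\delta(g(z))$, then $m$ is the remainder of $h$ on division by $g$. In particular, a polynomial that nearly divides $|T|$ is cyclotomic.
\item[(B)] If $q_1$ is a large power of $p$ and $q_1-1$ nearly divides $|T|$, then we may assume that $q_1$ is a power of $z$. Indeed, $\gcd(q_1-1,q^k-1)$ is large for some fixed $k$.
\end{itemize}

\subsection{Subgroups}

The adjoint module embeds $T$ in a general linear group of fixed degree. By \cite[Theorem 0.2]{LP}, each $H\le T$ has a normal subgroup of bounded index which, modulo $O(H)=O_p(H)$, is an extension of an abelian $p'$-group by a direct product of simple groups of Lie type in characteristic $p$.

As $p$ is large, the index is prime to $p$, and the simple factors act trivially on the abelian group, which has bounded rank. So the extension is a central product of an abelian $p'$-group and boundedly many quasisimple groups. We call the latter the \emph{components} of $H$. Since $H/O(H)$ is boundedly generated, we may take the subgroup to be characteristic. Discarding the small components, we obtain characteristic subgroups
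\[
O(H)\le M(H)\le H^*\le H .
\]
Here $|H:H^*|$ is small, $M(H)/O(H)$ is the centre of $H^*/O(H)$, and $K(H)=H^*/M(H)$ is a direct product of large simple groups. By (B), their fields of definition have orders that are powers of $z$. For $H\le G$ we apply this notation to $H\cap T$.

An abelian $p'$-subgroup of one of these groups of Lie type has a subgroup of bounded index in a maximal torus \cite[II.5.16]{SS}. For a product $K$ of large simple groups, let $\rho(K)$ be the value of $\delta$ on its maximal tori. Then $\delta(|K|_{p'})\ge2\rho(K)$ and $\delta(K)\ge3\rho(K)$. Equality holds in the latter only if every factor is some ${\rm L}_2(q_i)$.

\begin{lem}\label{l:sub}
Let $H\le T$.
\begin{itemize}
\item[(i)] $\delta(H)\le3\delta(|H|_p)+\rho$. If $|H|_p$ is small, then a subgroup of small index in $H$ lies in a maximal torus of $T$.
\item[(ii)] An abelian $p'$-subgroup of $H$ has boundedly many isomorphism types of composition factor on $O(H)$.
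\item[(iii)] If $H$ contains a subgroup of small index in a maximal torus $S$ of $T$, then $|H|$ is cyclotomic.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is immediate. For (ii), let $\mathcal{E}$ be the endomorphism algebra of the adjoint module, and let $I$ be the nilpotent subalgebra generated by $O(H)-1$. The subgroups $O(H)\cap(1+I^i)$ filter $O(H)$, with factors embedded in $I^i/I^{i+1}$. So each composition factor is the field generated by the values of a weight on $\mathcal{E}$.

For (iii), put $S_0=S\cap H^*$. Every nonzero weight of $S$ on $\mathcal{E}$ takes a large group of values on each subgroup of small index in $S$. So the centralizers of these subgroups contain $S$ with bounded index. Hence $S_0$ has no fixed points on $O(H)$, and its composition factors there are large subfields of $\F_{q^k}$, with $k$ fixed. Thus $|O(H)|$ is a power of $z$.

By coprime action, $S_0$ and its subgroups of small index have small index in their centralizers in $H^*/O(H)$. So, up to small index, $S_0$ covers $M(H)/O(H)$ and a maximal torus $S_K$ of $K(H)$. Therefore $|H|\sim|O(H)|\,|S|\,|K(H):S_K|$.
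\end{proof}

We also use Tits' lemma: a subgroup containing a Sylow $p$-subgroup lies between $O^{p'}(Q)$ and $Q$ for some parabolic subgroup $Q$. The index of a parabolic subgroup is a \emph{Poincar\'e polynomial}. It is monic, with constant term $1$ and non-negative integer coefficients.

\subsection{Polynomial parameters}

The next lemma applies to $\cQ$, and also to any large thick subquadrangle on which a subgroup of $G$ is flag-transitive. If $X$ and $Y$ are polynomial, then so is $W$, and all three are cyclotomic by (A).

\begin{lem}\label{l:poly}
Suppose $X$ and $Y$ are polynomial. Then, up to duality, one of the following holds.
\begin{itemize}
\item[(i)] $X,Y\in\Z[z]$ are monic, and $X(0)=W(0)=1$.
\item[(ii)] $\deg X=\deg Y$, $X(0)=0$, $3Y\in\Z[z]$ and $Y(0)\in\{2,-2,2/3\}$.
\end{itemize}
Suppose also that $X\equiv0$ and $Y\equiv2\pmod p$, or that $X(0)=0$ and $Y(0)=2$. Then $X=2\Gamma/y$, $Y=2\Phi$ and $W=4\Theta/y$, where $y$ is a positive odd integer, $\Gamma,\Phi,\Theta\in\Z[z]$ are monic, $\deg\Gamma=\deg\Phi$, $\Gamma(0)=0$, $\Phi(0)=1$, and
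\begin{equation}\label{e:poly}
2\Theta=(2\Phi-1)\Gamma-y(\Phi-1).
\end{equation}
In particular $\Gamma\equiv\Phi-1\pmod2$.
\end{lem}

\begin{proof}
Write $X=\Gamma/v$, $Y=\Phi/u$ and $W=\Theta/(uv)$, with $\Gamma,\Phi,\Theta$ monic and $u,v$ positive rationals. These three polynomials lie in $\Z[z]$ and have constant terms in $\{0,\pm1\}$. Since
\[
\Theta=(\Gamma-v)(\Phi-u)+uv,
\]
we have $u\Gamma+v\Phi-2uv\in\Z[z]$. If the degrees of $\Gamma$ and $\Phi$ differ, this forces $u,v\in\Z$. If they agree, then $u+v\in\Z$, and the constant term shows that the common denominator of $u$ and $v$ divides $2$.

If $u,v\in\Z$, then $\Theta(0)\ge uv$. So $u=v=1$ and one of $\Gamma(0),\Phi(0)$ is $1$, which is (i).

Otherwise $u=w/2$ and $v=y/2$, with $w,y$ odd. The constant term shows that $\Gamma(0)+\Phi(0)$ is odd, say $\Gamma(0)=0$. Then $\Theta(0)=y(w-\Phi(0))/2$, so $(w,\Phi(0))$ is $(1,1)$, $(1,-1)$ or $(3,1)$. This is (ii). Under either further hypothesis only $(1,1)$ is possible, and the displayed identity becomes \eqref{e:poly}.
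\end{proof}

From now on, $R$ is a Sylow $p$-subgroup of $B\cap T$.

\section{Sylow subgroups of the flag stabilizer}\label{s:coprime}

\begin{prop}\label{p:sylow}
If $R$ is a Sylow $p$-subgroup of $T$, then $\cQ$ is classical.
\end{prop}

\begin{proof}
For each element $e$ of $\Fix(R)$, the group $O^{p'}(T_e)$ equals $O^{p'}(Q_I)$ for a standard parabolic subgroup $Q_I$. Call $I$ the type of $e$. By Lemma \ref{l:basic}(i), the fixed points have at most six types, and so do the fixed lines.

Suppose two fixed lines through $x$ have the same type. We may take one of them to be $\ell$. Then $D=O^{p'}(T_\ell)$ fixes $x$. Being normal in $L$, it fixes every point of $\ell$. Two of these points, say $y$ and $y'$, have the same type. So $O^{p'}(T_y)$ fixes $\ell$ and equals $D$. Then $D$ is normal in $\langle G_y,L\rangle=G$, which is absurd. By this and its dual, $\Fix(R)$ has bounded size.

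Thus $B$ contains a subgroup of bounded index in $N_T(R)$. If $x$ and $\ell$ have types $I$ and $J$, then $X\sim|Q_J:Q_{I\cap J}|$ and $Y\sim|Q_I:Q_{I\cap J}|$. By Lemma \ref{l:poly}, $X$ and $Y$ are equal to these Poincar\'e polynomials. So $p$ divides $s$ and $t$, and $\Fix(R)$ is a single flag. Hence $N_G(R)\le B$, and $T$ is flag-transitive with $T_x=Q_I$ and $T_\ell=Q_J$.

Now $I\cup J$ contains all simple roots. For $i\in I\setminus J$ and $j\in J\setminus I$, the residue of type $\{i,j\}$ gives a cycle of length $2m_{ij}$ in the incidence graph, so $m_{ij}\ge4$. Thus $I\setminus J$ and $J\setminus I$ are the two ends of the unique multiple bond of the relative diagram. Evaluate the identity $|T:Q_{I\cap J}|=XYW$ at $q=1$. For Weyl groups of types $B_n$, $F_4$ and $G_2$ it reads $2^nn=2n^2$, $288=45$ and $12=8$ respectively. So the type is $B_2$, and $\cQ$ is the building of $T$.
\end{proof}

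Until Section \ref{s:proof} we assume that $R$ is not a Sylow subgroup of $T$. In particular, $p$ divides $ZW$.

\begin{lem}\label{l:star}
If $R\ne1$, then $\Fix(R)$ is a subquadrangle.
\end{lem}

\begin{proof}
The number of fixed flags is divisible by $p$. So we must exclude a star, say with centre $x$. In that case $p\mid s$ and $p\mid Y$. The number of points is prime to $p$, so $P$ contains $O^{p'}(Q)\ge R$ for a parabolic subgroup $Q$. As $x$ is the only fixed point of $R$, we have $Q\le P$. The stabilizers of two points of $\ell$ therefore share a maximally split maximal torus $S$, and $S\le B$.

By Lemma \ref{l:sub}(iii), $X$ and $Y$ are cyclotomic. The congruences modulo $p$ force case (i) of Lemma \ref{l:poly}, with $X(0)=1$ and $Y(0)=0$. Since $B$ contains $S$ and a Sylow $p$-subgroup of $L\cap T$, the polynomial $X$ is a Poincar\'e polynomial. Moreover $XYW$ nearly divides $|T:S|$, so it does not vanish at $z=1$.

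Write $Y=z^aY_0$ with $Y_0(0)\ne0$, and put $m=\deg X$ and $k=\deg Y$. The polynomials $X$, $Y_0$ and $W$ are palindromic, so
\begin{equation}\label{e:rec}
W=(X-1)z^aY_0-X+2=(X-z^m)Y_0-z^kX+2z^{m+k}.
\end{equation}
Differentiating at $z=1$ gives
\[
Y(1)\bigl((X(1)-1)a+m\bigr)+(X(1)-2)k=2m .
\]
Here $X(1)\ge2$, so $Y(1)=1$ and $m=(X(1)-1)a+(X(1)-2)k$. As $m\le 2k$, we get $X(1)\le3$.

If $X(1)=3$, then $X=1+z^{m/2}+z^m$ and $m>k$. Evaluating \eqref{e:rec} at a primitive $m$th root of unity $\zeta$ gives $\zeta^k=1$, a contradiction.

If $X(1)=2$, then $X=z^m+1$ and $a=m$. Evaluating at a primitive $2m$th root of unity gives $\zeta^k=-1$, so $k=m$ because $k\le2m$. Then $(s,t)=(z^m,z^m-1)$, which violates the divisibility condition in (Q1).
\end{proof}

\begin{prop}\label{p:coprime}
If $p$ does not divide $s+t$, then $R=1$.
\end{prop}

\begin{proof}
Suppose $R\ne1$, and let $\Fix(R)$ have parameters $s',t',Z',W'$. Then $p\nmid s'+t'$.

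We claim that $R=O_p(N_T(R))$. Otherwise $N_G(R)/R$ has a normal $p$-subgroup $V\ne1$ that is semiregular on the flags of $\Fix(R)$. The sum $\sum_{v\in V}\Lambda(v)$, computed in $\Fix(R)$, is a multiple of the number of flags, say $eZ'W'$. We apply Lemma \ref{l:benson}. If $p\mid W'$, then $|V|=1+(e-1)Z'$ divides $W'$, which is impossible. If $p\mid Z'$, then $|V|=1+(e-1)W'$ divides $Z'\le2W'$. So $Z'=|V|$ and $s'+t'\equiv1\pmod{W'}$, which is also impossible. This proves the claim. By the Borel--Tits theorem, $R$ is the unipotent radical of a parabolic subgroup.

Two long root subgroups of $T$ generate a group of order at most $q^3$ \cite[Section 3.2]{GLS}. Suppose $P$ and $L$ each contain one that meets $B$ trivially. The group they generate has an orbit on flags forming a graph of girth at least $8$ and minimum valency at least $q$. Such a graph has at least $q^2((q-1)^2+1)>q^3$ edges, a contradiction.

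So by duality we may assume that every long root subgroup in $P$ meets $B$ nontrivially. It then meets a $B$-conjugate of the unipotent radical $R$, and so lies in it. Thus all these subgroups lie in $B$, and they fix the pencil of $x$.

Let $D\ne1$ be generated by the long root subgroups in $R$. Then $\Fix(D)$ is a subquadrangle of order $(s_1,t)$, on which $N_G(D)$ is flag-transitive. The group $N_T(D)$ is parabolic, and its unipotent radical $R_1$ lies in $R$. Being normal in $N_G(D)$, the group $R_1$ is trivial on $\Fix(D)$. Every flag is fixed by a conjugate of $D$, so
\[
\delta(R_1)=\delta(|T:N_T(D)|)\ge2\sigma-2\delta(s_1).
\]
If $s_1\ge2$, then $\delta(R_1)\ge2\tau$ by (Q2), contrary to Lemma \ref{l:basic}(iii). If $s_1=1$, then $\sigma\ge\tau$. The stabilizer in $R_1$ of a third point of $\ell$ has $\delta\ge\sigma$, and it fixes a thick subquadrangle of order $(s_2,t)$. Lemma \ref{l:basic}(iii) gives $\sigma\le\tau-\delta(s_2)\le\tau/2$, a contradiction.
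\end{proof}

\section{The case where $p$ divides $s+t$}\label{s:hard}

The aim of this section is the following result.

\begin{prop}\label{p:hard}
If $p$ divides $s+t$, then $R$ is small.
\end{prop}

We assume that $p\mid s+t$ and that $R$ is large. As in Lemma \ref{l:cyclic}, we may take $X\equiv0$ and $Y\equiv2\pmod p$. So $R$ is a Sylow $p$-subgroup of $P\cap T$.

Let $\cQ'=\Fix(R)$. Its order $(s',t')$ satisfies the same congruences, so $\cQ'$ is thick with $s'$ large whenever $t'$ is large. Put $N=N_G(R)$ and $G'=N/R$, with stabilizers $P',L',B'$. Let $O\le M\le N^*$ now denote the images in $G'$ of $O(N)$, $M(N)$ and $N^*$. Put $K=N^*/M$, and use bars for images in $G'/M$. The group $P'\cap N^*$ has order prime to $p$, so it has an abelian subgroup $A$ of small index.

\subsection{The fixed subquadrangle}

\begin{lem}\label{l:key}
If $t'$ is large, then $|P'\cap M:B'\cap M|$ is small. Consequently $K\ne1$ and $\delta(t')\le\rho(K)-\delta(\overline{B'})$.
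\end{lem}

\begin{proof}
In this proof we work in $\cQ'$ and omit the primes. Apply Lemma \ref{l:normal} to $O$. The parameter $b$ divides both $Y$ and a power of $p$, so $b=1$. As $O$ is semiregular on points, $a=|O_\ell|$ and $|O|=a\eta W$.

\medskip
\noindent\emph{Step 1. We have $\delta(\eta)<0$.}

\medskip
Suppose $\delta(\eta)=0$. The number $Y/\eta$ of $O$-orbits on lines is an integer, and $p\nmid Y$. So $W_{p'}\le1/\eta$ is small, and $O$ is large.

First let $\gcd(s,t)=1$. Then $s+t$ divides $W$ and $Z$. So $s+t\sim p^j$, where $p^j$ divides $X$ and $t-1$. Write $X=c_1p^j$ and $t-1=c_2p^j$, with $c_1,c_2$ small. Since $W=p^j(c_1c_2p^j+c_1-c_2)$ has small $p'$-part, we get $c_1=c_2$. Thus $Y=X+2$ and $W=X^2$.

As $\delta(\eta)=0$, we have $\delta(K)\le\delta(\bar P)+\delta(|\bar L:\bar B|)\le\rho(K)+\delta(|K|_p)$, which forces $K=1$. Therefore $a\sim X$, and the number $X/(a\eta)$ of $O$-orbits on points is small. If $\eta<1$, then $1-\eta$ is at least the reciprocal of this number, contrary to Lemma \ref{l:normal}(ii). So $\eta=1$, and $W$ is a power of $p$. We may thus write $Y=p^j+2$.

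Since $Y$ nearly divides $|T|$, the number $m=\gcd(Y,q^k-1)$ is large for some fixed $k$. By Dirichlet's approximation theorem there are fixed integers $u\geq1$ and $v$ such that $i=uj-vkf$ satisfies $\delta(p^{|i|})<\delta(m)$. The congruence $p^i\equiv(-2)^u\pmod m$ is then an equality, which is absurd.

Now let $\gcd(s,t)>1$, and let $V$ consist of the central elements of $O$ of order dividing $p$. Again $b=1$ for $V$. Each $v\in V$ has $\Lambda(v)>0$, and so fixes a line. The stabilizer in $V$ of a line depends only on its $O$-orbit, so $|V|\le|V_\ell|Y/\eta$. Counting the points of $x^V$ collinear with a point of $x^V\cap\ell$ gives $|V|\ge|V_\ell|(|V_\ell|-1)t$. Hence $V_\ell$ is nontrivial and small, and $\delta(V)=\tau$.

Take $1\ne w\in V_\ell$. Its centralizer in $P$ fixes $\ell$, so $|w^A|\sim Y$. The $A$-module generated by $w$ is a sum of fields $\F_{q_i}$ on which $A$ acts by multiplication. Their number is bounded, by Lemma \ref{l:sub}(ii). Now $|w^A|$ divides $\prod(q_i-1)$, and $\prod q_i\le|V|$. So $Y\sim\prod(q_i-1)$. By (B), $Y$ is polynomial, and $Y(1)=0$.

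Write $W=cp^iz^n$, with $c$ a small rational and $0\le\delta(p^i)<\delta(z)$. Let $g$ be the remainder of $z^n$ on division by $t$. Then $t$ nearly divides $cp^ig(z)-1$, which has smaller $\delta$ and therefore vanishes. So $p^i$ is small, $W$ is a monomial, and $X=1+(W-1)/t$ is polynomial. In \eqref{e:poly} we then have $\Theta=z^{2\deg\Phi}$. The lowest terms on the right must cancel, so $y=1$. Putting $z=1$ gives $\Gamma(1)=-1$, which is impossible for a monic cyclotomic polynomial.

\medskip
\noindent\emph{Step 2. An inequality.}

\medskip
For $E\trianglelefteq N^*$ put $b_E=|P\cap E:B\cap E|$. Each line of $\ell^E$ has $X/c$ points, with $c$ small, that lie on at least $b_E$ lines of $\ell^E$. So \eqref{e:mix} gives
\begin{equation}\label{e:sparse}
\delta(\ell^E)<\delta(b_EW)\quad\Longrightarrow\quad\delta(b_E)\le\max(0,\tau-\sigma).
\end{equation}
The group $E=O(A\cap M)$ is normal in $N^*$. It has $b_E\sim b_M$ and $|\ell^E|\le b_E\eta W$. By Step 1, $\delta(b_M)\le\max(0,\tau-\sigma)$.

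\medskip
\noindent\emph{Step 3. The number $b=b_M$ is small.}

\medskip
Suppose not, and put $k=Y/b=|\bar P:\bar B|$. By Step 2,
\[
\sigma\le\delta(k)\le\rho(K)-\delta(\bar B).
\]
We now apply Lemma \ref{l:normal} to $M$. Its density $\eta$ has $\delta(\eta)\le2\rho(K)-\delta(K)<0$, and $\tau>\sigma$. So $a=1$ by part (ii). Hence $b$ is the parameter of that lemma, $|\bar L:\bar B|=X$, and $\eta=kX/|\bar G:\bar B|$. Put $w=(X-2)/b$, so that $W/b=kX-k-w$. By part (iii),
\begin{equation}\label{e:int}
kX(kX-k-w)/|\bar G:\bar B|\ \text{ is an integer which is at least }s/2 .
\end{equation}
Therefore $\delta(K)-\delta(\bar B)\le\sigma+2\delta(k)\le3\rho(K)-3\delta(\bar B)$. It follows that $K=\prod{\rm L}_2(q_i)$, that $\bar B$ is small, and that $\sigma=\delta(k)=\rho(K)$. So $k\sim\prod(q_i\pm1)$, $X\sim|\bar L|$ and $\delta(b)=\tau-\sigma$.

We claim that $X$ is polynomial. Suppose first that $K={\rm L}_2(q_1)$. By Dickson's classification, up to small index $\bar L$ is a torus, a Sylow $p$-subgroup, a subfield subgroup, or a group $U{:}D$. In the last case $D$ is large and cyclic, and $U$ is a proper nonzero subspace of $\F_{q_1}$ over the field $\F_{q_2}$ generated by $D$. Then $\delta(\bar L)=\delta(q_1)$ forces $|U|=q_1/q_2$ and $|D|\sim q_2-1$. So $X$ is polynomial in each case.

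Suppose $K$ has several factors, and let $E$ be the preimage of the $j$th factor $K_j$. Then $\delta(b_E)=\delta(b)+\delta(q_j)>\tau-\sigma$, so $\delta(\ell^E)\ge\delta(b_EW)$ by \eqref{e:sparse}. Hence the index of the image of $L\cap N^*$ in $K/K_j$ has $\delta\le\sigma-\delta(q_j)$. This image therefore has $\delta\ge2(\sigma-\delta(q_j))$. As $\delta(\bar L)=\sigma$, we get $\delta(q_j)\ge\sigma/2$ for all $j$. So there are two factors, and up to small index $\bar L$ projects isomorphically onto a Borel subgroup of each. Thus $X\sim q_1(q_1-1)$, proving the claim.

Divide the polynomial $|K|$ by its greatest common divisor with $kX$. The quotient has $\delta\ge\rho(K)>\delta(w)$, and it nearly divides $kX-k-w$ by \eqref{e:int}. By (A), $w$ is polynomial. Hence so are $b=(X-2)/w$ and $Y=bk$. Lemma \ref{l:poly} now gives $\sigma=\tau$, a contradiction.
\end{proof}

\begin{lem}\label{l:ideal}
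We have $t'\ne t$.
\end{lem}

\begin{proof}
Suppose $t'=t$, and put $\sigma'=\delta(s')$. By \cite[Corollary 3.1.4]{GLS}, the group $O(N)$ contains its centralizer in $N\cap T$. So an abelian $p'$-subgroup of $N\cap T$ has order less than $|O(N)|$, whence $\delta(O)+\delta(R)\ge\rho(K)$. Also $\delta(B')\le\delta(M/O)+\delta(\overline{B'})$. Counting the flags of $\cQ'$ and using Lemma \ref{l:key}, we get
\[
2\sigma'+2\tau\ge\delta(O)+\delta(K)-\delta(\overline{B'})\ge4\rho(K)-\delta(\overline{B'})-\delta(R)\ge4\tau-\delta(R).
\]
But $\delta(R)\le\tau-\sigma'$ by Lemma \ref{l:basic}(iii). So $\sigma'\ge\tau$ and $R$ is small, a contradiction.
\end{proof}

\subsection{A Cartan subgroup of the point stabilizer}

Let $H$ be a complement to $R\cap P^*$ in its normalizer in $P^*$. Then $H$ is an abelian $p'$-group. It normalizes $R$, and it has small index in $P'$. Let $H_c\le H$ correspond to the product of the Cartan subgroups of the large components of $P$.

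By Tits' lemma, $O^{p'}(Q)\le B\cap P^*\le Q=O^{p'}(Q)H$, where $Q$ is the preimage of a parabolic subgroup of $K(P)$. So the $P^*$-orbit of $\ell$ maps onto $P^*/Q$ with fibres of size at most $t'+1$. The other $P^*$-orbits on the pencil are conjugate to this one, and their number is small. By Lemma \ref{l:ideal} and (Q2) we have $\delta(t')<\tau$, so $Q\ne P^*$. We record two consequences.

\begin{itemize}
\item[(C)] The group $N_H=N_{P^*}(H)$ fixes no line through $x$, and it maps $\ell$ to some line that is not fixed by $R$. Indeed, $N_H$ induces the Weyl group and lies in no proper parabolic subgroup.
\item[(D)] Suppose a subgroup of $P^*$ projects into each factor of $K(P)$ as a subgroup of small index in a maximal torus. Then the number of lines through $x$ that it fixes has $\delta\le\delta(t')$. Indeed, a regular semisimple element lies in boundedly many parabolic subgroups.
\end{itemize}

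\begin{lem}\label{l:central}
The group $H_c$ centralizes $K$.
\end{lem}

\begin{proof}
We first show that $N$ normalizes $O(P)$, and we may assume $O(P)\ne1$. This group fixes the pencil of $x$, so $\cQ''=\Fix(O(P))$ is thick of order $(s'',t)$. Let $R_0\ge O(P)$ be the kernel of $R$ on the pencil. Then $\Fix(R_0)=\cQ''$ by Lemma \ref{l:basic}(iii). The group $R_0$ consists of the elements of $R$ whose fixed structure has $t+1$ lines on each point, so it is normal in $N$. Thus $N$ normalizes the pointwise stabilizer $D$ of $\cQ''$ in $T$. Finally, $O_p(D)=O(P)$ because $O(P)\le D\trianglelefteq P$.

Let $V$ be the direct sum of the composition factors of the adjoint module over $\overline{\F}_p$, restricted to $N_T(O(P))$. The kernel of this action is a $p$-group containing $O(P)$. So the product of all the components of $P$ acts on $V$, and $R$ induces a Sylow $p$-subgroup of it.

As $\dim V$ is fixed and $p$ is large, this action is completely reducible \cite{Gur}. By Steinberg's tensor product theorem it extends to a semisimple algebraic group $\mathbf{K}\le{\rm GL}(V)$, with one simple factor for each component and each field automorphism that occurs. The highest weights are bounded. Distinct field automorphisms are linearly independent. So the logarithms of the elements of $R$ span the nilradical $\mathfrak{n}$ of a Borel subalgebra $\mathfrak{b}$ of $\mathrm{Lie}(\mathbf{K})$. We may take $H_c$ to act inside the corresponding maximal torus.

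The $\mathbf{K}$-module $\mathrm{End}(V)$ is completely reducible \cite{Serre}, say $\mathrm{End}(V)=\mathrm{Lie}(\mathbf{K})\oplus\mathfrak{m}$. If an element normalizes $\mathfrak{n}$, then its first component lies in $\mathfrak{b}$, and its second is killed by $\mathfrak{n}$. So all its weights are positive roots or dominant weights. This applies to the logarithm of each $p$-element of $N\cap T$.

Filter $V$ by the weights of a regular dominant cocharacter. Then $O^{p'}(N\cap T)$ preserves the filtration, and its action on the associated graded space commutes with the maximal torus. Hence $[H_c,O^{p'}(N\cap T)]$ is a $p$-group. It is normal in $O^{p'}(N\cap T)$, so it lies in $O(N)$.
\end{proof}

\begin{lem}\label{l:thin}
The parameter $t'$ is small.
\end{lem}

\begin{proof}
Suppose $t'$ is large. By Lemmas \ref{l:key} and \ref{l:central}, $H_c$ has an $N_H$-invariant subgroup $H_1$ of small index that lies in $B$ and maps into $M$. By coprime action, $C_N(H_1)$ covers $K$. It acts on $\cQ_1=\Fix(RH_1)$, and the orbit of $x$ has
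\[
\delta\ge\delta(K)-\rho(K)\ge2\rho(K)\ge2\delta(t').
\]
The subgroup $H$ of $C_N(H_1)$ has orbits with $\delta=\delta(t')$ on the lines of $\cQ_1$ through $x$. So $\cQ_1$ is neither a cone nor a grid. It is not a dual grid, which would have at most $2(t'+1)$ points. Thus $\cQ_1$ is thick of order $(s_1,t_1)$, with $\delta(t_1)=\delta(t')$ and $s_1$ large.

Now $\Fix(H_1)$ contains $\cQ_1$, and so it has an order $(s_2,t_2)$. By (C), $t_2>t_1$. Hence $t_2\ge s_1t_1$ by (Q2), which contradicts (D).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hard}]
By Lemma \ref{l:thin}, $H$ has an $N_H$-invariant subgroup $H_1$ of small index that fixes all lines of $\cQ'$ through $x$. We may assume that $H_1$ lies in a maximal torus $S$ of $T$.

By (C), $H_1$ fixes at least three lines through $x$. At every fixed point $y$ it is an abelian $p'$-subgroup of $G_y$ with the largest possible $\delta$. So by (D) it fixes only a small number of lines through $y$. Therefore $\Fix(H_1)$ is small or a cone. In the latter case, $x$ is fixed by all automorphisms of the cone, by (Q3) and (C).

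In both cases $C_{P\cap T}(H_1)$ has small index in $C_T(H_1)$. It also has a soluble subgroup of small index. So no root of $S$ vanishes on $H_1$, and $S\cap P$ has small index in $S$. Hence $\delta(H)=\rho$, and $H_1\le B$ has small index in $S$.

By Lemma \ref{l:sub}(iii), $X$ and $Y$ are polynomial. So \eqref{e:poly} holds, $\Phi$ is the Poincar\'e polynomial $|P^*:Q|$, and $\sigma=\tau$. An element of order $p$ fixing a whole $P^*$-orbit on the pencil would, by (Q2), fix a thick subquadrangle of order $(s'',t)$, and then $\sigma>\tau$. Hence $O(P)=1$, and no large component of $P$ lies in $Q$. In particular $\delta(P)=2\delta(R)+\rho$, and so $\delta(XW)=2\delta((XW)_p)$.

Write $\Gamma=z^a\Gamma_0$ and $\Theta=z^c\Theta_0$, where $\Gamma_0(0),\Theta_0(0)\ne0$, and put $k=\deg\Phi$. We have just shown that
\begin{equation}\label{e:ac}
a+c=3k/2 .
\end{equation}
Put $m=\Phi(1)\ge2$. Evaluating \eqref{e:poly} at $1$ gives $(2m-1)\Gamma(1)=2\Theta(1)+y(m-1)$. So $\Gamma(1)>0$, which means that $\Gamma_0$ is palindromic with $\Gamma_0(0)=1$. Also, if $\Theta_0(0)=-1$, then $\Theta(1)=0$ and $y\ge2m-1\ge3$.

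Let $c_jz^j$ be the lowest term of $\Phi-1$. Then $c_j\ge1$, and $a\ge j$ since $\Gamma\equiv\Phi-1\pmod2$. If $a>j$, the lowest terms in \eqref{e:poly} give $yc_j=2$ and $\Theta_0(0)=-1$, which is impossible. So $a=j$ and $yc_j\in\{1,3\}$. If $yc_j=3$, then $c=a$ and $\Theta_0(0)=-1$. This gives $y=3$ and $m=2$, so $a=c=k$, contrary to \eqref{e:ac}. Therefore $y=c_j=1$ and $c>a$.

Modulo $2$ we have $\Phi\equiv1+z^a\Gamma_0$, and by reversing coefficients $\Phi\equiv z^k+\Gamma_0$. So $(1+z^a)\Gamma_0\equiv1+z^k$. Hence $k=\kappa a$ for an integer $\kappa$, and with $u=z^a$ we have
\[
\Gamma\equiv\Phi-1\equiv u+u^2+\dots+u^\kappa\pmod2 .
\]
By \eqref{e:ac}, $\kappa\ge2$.

Suppose $\kappa\ge3$, so that $c>k$. In degrees at least $k$, \eqref{e:poly} shows that $\Theta$ agrees with $(\Phi-1)\Gamma\equiv u^2+u^4+\dots+u^{2\kappa}\pmod 2$. So $c$ is the least multiple of $2a$ that is at least $k$. Thus $\kappa$ is odd and $c=k+a$. But then \eqref{e:ac} gives $\kappa=4$, a contradiction.

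So $\kappa=2$, $c=2a$ and $\Phi=1+u+u^2$. Now \eqref{e:poly} yields $X=2u(u+1)$ and $W=X^2$. As $\Phi(1)=3$, we have $K(P)={\rm L}_3(u)$. Therefore $\nu=6\delta(u)$, $\rho\ge2\delta(u)$, and $(u+1)^4$ divides $F(q)$ as a polynomial in $z$.

Since $\nu\ge\rho(\rho+1)/2$, we get $\rho\le5$. The $e$th cyclotomic polynomial divides $F$ at most $\rho/\varphi(e)$ times. So $\rho\ge4$, and $q=z^n$ takes the value $\pm1$ at every root of $z^a+1$. Hence $a$ divides $n$, that is, $\delta(u)\le1$. This gives $\nu\le6$, which contradicts $\rho\ge4$.
\end{proof}

\section{Small unipotent stabilizers}\label{s:small}

\begin{prop}\label{p:small}
The group $R$ is not small.
\end{prop}

Throughout this section we assume that $R$ is small. Then $\delta(X_p)+\delta(Y_p)+\delta(W_p)=\nu$, and $B$ has a subgroup of small index in a maximal torus. We write ${\rm L}_3^+={\rm L}_3$ and ${\rm L}_3^-={\rm U}_3$, and put $\Psi=q^2+\e q+1$ when $T={\rm L}_3^\e(q)$. The subgroups of ${\rm L}_2(q)$ and ${\rm L}_3^\e(q)$ can be read off from \cite{BHR}.

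\begin{lem}\label{l:torus}
Let $m=q\pm1$ if $T={\rm L}_2(q)$, and $m=\Psi$ if $T={\rm L}_3^\e(q)$. Suppose $\gcd(m,|B|)$ is small. Then $m$ nearly divides $Z$ or $W$, unless $m=p\pm1$ has small odd part.
\end{lem}

\begin{proof}
Call a prime divisor $r$ of $m$ \emph{good} if $r\nmid 2f$, and also $r\ne3$ when $m=\Psi$. For such $r$, the Sylow $r$-subgroups of $G$ are cyclic. We claim that the good part of $m$ is large.

Suppose $f\to\infty$. For an odd prime $r$ dividing both $f$ and $m$, the order of $p$ modulo $r$ is at most $\min(r,6f/r)\le\sqrt{6f}$. So $m_r\le6fp^{\sqrt{6f}}$. There are at most $\log_2f$ such primes, and the $2$-part of $m$ is small, which proves the claim.

Suppose $f$ is fixed. If $m=p\pm1$ the claim is our hypothesis, and $p^2-1$ has odd part at least $(p-1)/2$. In all other cases $m$ is divisible by the value at $p$ of the $e$th cyclotomic polynomial, for some multiple $e\ge3$ of $f$. Up to a bounded factor, this value is a product of good primes.

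So for some good $r$, a generator $g$ of a Sylow $r$-subgroup fixes no flag. By Lemmas \ref{l:cyclic} and \ref{l:benson}, $|C_G(g)|$ divides $Z|B|$ or $W|B|$. Finally, $m$ nearly divides $|C_G(g)|$.
\end{proof}

Suppose for the moment that $Y_p$ is small. Then $P$ has a subgroup of small index in a maximal torus $S$. We have $|S|\sim\Phi(q)$, where $\Phi$ is monic of degree $\rho$ and $\Phi(0)=\pm1$. Put $\gamma=\delta(|S:S\cap P|)$. Then
\begin{equation}\label{e:thin}
Y=c'\Phi(q)/\alpha,\qquad\delta(\alpha)=\gamma+\beta,
\end{equation}
where $\alpha$ is a positive integer and $c'>0$ is a small rational. Counting flags and using $\sigma\le2\tau$, we obtain
\begin{equation}\label{e:num}
\tau=\rho-\gamma-\beta,\qquad\sigma=\nu-\tfrac12\rho+\gamma+\tfrac12\beta,\qquad3\gamma+\tfrac52\beta\le\tfrac52\rho-\nu .
\end{equation}
So $T$ is ${\rm L}_2(q)$, ${\rm PSp}_4(q)$, or ${\rm L}_n^\e(q)$ with $3\le n\le5$. In all these cases $\gamma+\beta\le4/5$.

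\begin{lem}\label{l:l2}
We have $T\ne{\rm L}_2(q)$.
\end{lem}

\begin{proof}
\emph{Case 1. $\beta=0$.} Here $ZW\sim q(q-1)(q+1)$ and $\delta(Z)=\delta(W)=3/2$. Two of the three factors nearly divide $Z$ or $W$, and the third is a prime power up to a small factor. For $f\ge2$ this is Lemma \ref{l:torus}. For $f=1$, the prime $p$ divides just one of $Z$ and $W$. One of $p\pm1$ has large odd part, and the other cannot, because $\delta(Z)$ is not an integer.

The two factors go to different sides. So $Z/W=c(q+i)/(q+j)$ for distinct $i,j\in\{0,\pm1\}$ and a small rational $c$. But $Z/W-1=(s+t)/W$ has $\delta=-\min(\sigma,\tau)\in[-3/4,-1/2]$. This forces $c=1$, and then $\delta(Z/W-1)=-1$, a contradiction.

\medskip
In the remaining cases $\beta>0$. So, up to small index, $B$ lies in a unique maximal torus $S$, with $|S|\sim q-\e$.

\medskip
\emph{Case 2. $X_p$ and $Y_p$ are large.} Then $f\ge2$ and $p\nmid W$. So $Z=cq$, where $c$ has small denominator and $\delta(c)=(1-\beta)/2$. By Lemma \ref{l:torus}, $q+\e$ nearly divides $W$. It therefore nearly divides $s+t+\e c$. But $\delta(c)<\max(\sigma,\tau)\le(3-\beta)/3<1$, a contradiction.

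\medskip
\emph{Case 3. $Y_p$ is small.} By duality this is the last case. The torus in \eqref{e:thin} is $S$, and $S\cap L\le B$ by Lemma \ref{l:basic}(ii). So either $\e=1$ and $L\cap T$ lies in a Borel subgroup, or $L\cap T$ is a subfield subgroup.

In the first case $X=cq/\kappa$, where $c>0$ is a small rational and $\kappa$ is a power of $p$ with $\delta(\kappa)=1-\sigma$. Also $q+1$ nearly divides $W$. Modulo $q+1$,
\[
\kappa\alpha W=(cq-\kappa)(c'(q-1)-\alpha)+\kappa\alpha\equiv(c+\kappa)(2c'+\alpha)+\kappa\alpha .
\]
The right side is positive, with $\delta=(1+\beta)/2<1$ by \eqref{e:num}. This is a contradiction.

In the second case let the subfield have order $z=q^{1/m}$. Then $\beta=1/m$ and $\sigma=2/m$, and \eqref{e:num} forces $m=3$ and $\gamma=0$. So $|B|\sim z-\e$, and
\[
X\sim z(z+\e),\qquad Y\sim z^2+\e z+1,\qquad W\sim z^2(z^2-\e z+1).
\]
As $X(0)=W(0)=0$, we have $Y(0)=2$, so $t-1=2z(z+\e)$. Then $z+\e$ divides $W=tX-(t-1)$, which is false.
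\end{proof}

\begin{lem}\label{l:both}
One of $X_p$ and $Y_p$ is small.
\end{lem}

\begin{proof}
Otherwise $p\nmid(s+t)W$, and $R=1$ by Proposition \ref{p:coprime}. If $\beta=\rho$, then $X$ and $Y$ are polynomial by Lemma \ref{l:sub}(iii). Both then vanish at $0$, contrary to Lemma \ref{l:poly}. So $\beta<\rho$ and $\delta(W)=\nu+(\rho-\beta)/2>\nu$.

Let $g$ be a long root element. By Lemma \ref{l:benson}, $W$ divides $|g^G|$. Now $\delta(g^T)=2h^\vee-2$, where $h^\vee$ is the dual Coxeter number, and this exceeds $\nu$ only in types $A_1$ and $A_2$. So $T={\rm L}_3^\e(q)$ and $|g^T|=(q^2-1)\Psi\equiv-1\pmod q$.

Write $W=c|g^T|/m$, where $c>0$ is a small rational and $m$ is a positive integer with $\delta(m)=\beta/2<1$. As $W\equiv2$ modulo $\min(X_p,Y_p)$, the number $\min(X_p,Y_p,q)$ nearly divides $2m+c$. However,
\[
\delta(\min(X_p,Y_p))\ge\min(\sigma,\tau)-\delta(Z_{p'})\ge\frac{8-\beta}6-\frac{2-\beta}2=\frac{1+\beta}3>\frac\beta2 .\qedhere
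\]
\end{proof}

By duality we now assume that $Y_p$ is small, so \eqref{e:thin} and \eqref{e:num} apply.

\begin{lem}\label{l:two}
We have $Y=2\Phi(q)$ and $\Phi(0)=1$.
\end{lem}

\begin{proof}
We have $(t-1)\alpha=c'\Phi(q)-2\alpha$. If $c'\Phi(0)=2\alpha$, the lemma follows. Otherwise $\delta((t-1)_p)\le\gamma+\beta$, because $\delta(\alpha)<1$. As $\min(X_p,W_p)$ divides $t-1$, one of the following holds:
\begin{itemize}
\item[(a)] $\delta(W_p)\le\gamma+\beta$. Then $\sigma\ge\nu-\gamma-\beta$, so $2\gamma+\frac32\beta\ge\frac12\rho$.
\item[(b)] $\delta(X_p)\le\gamma+\beta$. Then Lemma \ref{l:sub}(i), applied to $L$, gives $2\gamma+\frac32\beta\ge\nu-\frac32\rho$.
\end{itemize}
By \eqref{e:num}, $2\gamma+\frac32\beta\le\frac23(\frac52\rho-\nu)$. This excludes both cases when $(\nu,\rho)$ is $(4,2)$, $(6,3)$ or $(10,4)$. So $T={\rm L}_3^\e(q)$.

Suppose $H\le T$ and $\gcd(|H|,\Psi)$ is large. Then $H$ normalizes a torus of order $\sim\Psi$, so that $\delta(H)\le2$, or else $H$ is a subfield subgroup with $\delta(H)=8/m$ and $\delta(|H|_p)=3/m$ for an integer $m\ge2$.

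In case (a), $\delta(|L|_p)>2$, so $\gcd(|L|,\Psi)$ is small. By Lemma \ref{l:torus}, $\Psi$ nearly divides $Z$ or $W$. If $\Phi(q)=\Psi$, then $\beta=0$ and $\Psi$ must nearly divide $Y$. So $\gamma=0$, contrary to (a).

Otherwise $\Psi$ nearly divides $W$. Also $\Phi(q)$ is $q^2-1$ or $(q-\e)^2$, which is congruent to $\lambda=-\e q-2$ or $\lambda=-3\e q$ modulo $\Psi$. Put $\kappa=W_p$ and write $X=cq^3/\kappa$. Here $c$ has small denominator, and $\delta(c)=\delta(\kappa)+\gamma+\frac12\beta-1<\delta(\kappa)$. Modulo $\Psi$,
\[
\kappa\alpha W\equiv(\e c-\kappa)(c'\lambda-\alpha)+\kappa\alpha .
\]
The right side is nonzero, with $\delta=1+\delta(\kappa)<2$. This is a contradiction.

In case (b), $\delta(W_{p'})\le1+\gamma+\frac12\beta<2$, so $\Psi$ does not nearly divide $W$. If $\gcd(|L|,\Psi)$ is small, then $\Psi$ nearly divides $Y$ by Lemma \ref{l:torus}, and $\gamma=\beta=0$. If it is large, then $\delta(|L|_p)\le4/5$ forces $\delta(L)\le2$. As $\delta(L)=2+\gamma+\frac32\beta$, again $\gamma=\beta=0$. So up to small index, both $P$ and $L$ are maximal tori. Then $X$ and $Y$ are polynomial with nonzero constant terms, while $W(0)=0$. This contradicts Lemma \ref{l:poly}.
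\end{proof}

\begin{lem}\label{l:last}
The number $X$ is polynomial in $q$, and $X(0)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{l:two}, $\gamma=\beta=0$. So $XW=cq^\nu F_1(q)$, where $F_1=F/\Phi$ and $c$ is a small rational. Write $\Phi-1=q^j\Phi_1$ with $\Phi_1(0)\ne0$. Then $j\le\rho$, and $j=1$ if $T={\rm L}_3^\e(q)$. So $2j\le\nu$ in all cases. From $tX^2-(t-1)X=cq^\nu F_1$ we get $\delta(X_p)\ge j$. Thus $\xi=X/q^j$ has small denominator, and
\[
(2\Phi-1)\xi^2-2\Phi_1\xi=cq^{\nu-2j}F_1 .
\]

Suppose $\nu>2j$. This quadratic has two roots that are power series in $q$ with small coefficients, and their constant terms are distinct. Truncate them modulo $q^n$, where $n>\sigma$, to get polynomials $\xi_1$ and $\xi_2$. Then $q^n$ nearly divides $(\xi-\xi_1)(\xi-\xi_2)$, while $\xi_1-\xi_2$ has small $p$-part. So $q^n$ nearly divides one of the factors. That factor has $\delta<n$, so it vanishes.

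Suppose $\nu=2j$. Then $j=\rho$, $\Phi=q^j+1$ and $\delta(\xi^2)=j$. Write $F_1=F_2+q^jF_3$ with $\deg F_2<j$. The equation shows that $\xi^2-2\xi-cF_2=mq^j$, where $m$ is a small rational, and that $2\xi^2+m=cF_3$. So $\xi^2$ is polynomial, and hence so is $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:small}]
By Lemmas \ref{l:two}, \ref{l:last} and \ref{l:poly}, equation \eqref{e:poly} holds with $z=q$, and $\sigma=\tau$. So $T={\rm L}_3^\e(q)$ by \eqref{e:num}, and $\Gamma\Theta=z^3F/\Phi$. As $\Phi(0)=1$, there are two cases.

If $\Phi=z^2+\e z+1$, then $\Gamma=z(z+\e')$ with $\e'=\pm1$, and $\Theta=z^2(z-\e')(z-\e)$. The coefficients of $z^3$ in \eqref{e:poly} give $\e'=-\e$. The coefficients of $z$ then give $y=-1$, a contradiction.

If $\Phi=(z-\e)^2$, then $\Gamma=z^2$ and $\Theta=z(z+\e)(z^2+\e z+1)$. The coefficients of $z^3$ give $4\e=-4\e$, which is absurd.
\end{proof}

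\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Suppose the theorem is false. For each positive integer $C$, choose a pair $(\cQ,G)$ satisfying none of (i)--(iii). Then $|T|\to\infty$. By the classification of finite simple groups and Propositions \ref{p:alt} and \ref{p:class}, we may pass to a subsequence in which $T$ has a fixed Lie type. As (iii) fails, $p\to\infty$. This is the setting of Section \ref{s:setup}.

Since $\cQ$ is not classical, Proposition \ref{p:sylow} shows that $R$ is not a Sylow $p$-subgroup of $T$. By Propositions \ref{p:coprime} and \ref{p:hard}, the group $R$ is small. This contradicts Proposition \ref{p:small}. \qed

\end{document}
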